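\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Sym}{{\mathbb S}}
\newcommand{\p}{\partial}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Singular potentials for optimal transportation between unequal dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Caffarelli's interior regularity theorem fails for optimal transportation between unequal dimensions. For each $n\ge3$ and $m\ge n+6$ we construct smooth positive densities on a convex body in $\R^m$ and on a smoothly embedded $n$-dimensional disc, such that the Kantorovich potential on the disc for the quadratic cost is $C^{1,1}$ but not $C^2$. In these dimensions this answers negatively the question of second order smoothness raised by McCann and Pass. For three-dimensional targets the singularity is isolated and asymptotically homogeneous of degree two, and its profile can be chosen arbitrarily close to any even function on the sphere. The profiles are entire solutions of the nonlocal Monge-Amp\`ere equation which governs the problem.
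\end{abstract}

\section{Introduction}

Optimal transportation between spaces of the same dimension has a well developed regularity theory. For the quadratic cost, Brenier's theorem \cite{Brenier91} reduces the problem to a Monge-Amp\`ere equation. Caffarelli \cite{Caffarelli90} \cite{Caffarelli92} showed the potential on the target to be smooth in the interior whenever the source is convex and both densities are smooth and bounded away from zero and infinity. Ma, Trudinger and Wang \cite{MTW05} extended the theory to costs obeying a curvature condition, a weak form of which Loeper \cite{Loeper09} proved necessary. Singularities for smooth data are thus caused by a lack of convexity or by curvature of the wrong sign; see \cite{DF15} \cite{CLLLW26} \cite{MR26} concerning their size. This article exhibits another cause, which appears when the source has more dimensions than the target.

Let $X\subset\R^m$ and $Y\subset\R^n$ be bounded open sets carrying probability densities $f$ and $g$, where $m\ge n$. Given a surplus $s$, one seeks a map $F$ which pushes $f$ forward to $g$ and maximizes $\int s(x,F(x))f(x)\,dx$. The dual problem is to minimize $\int uf+\int vg$ subject to $u(x)+v(y)\ge s(x,y)$. It has a solution satisfying
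\begin{equation}\label{conjugate}
u(x)=\max_{y\in\bar Y}\,[s(x,y)-v(y)],\qquad v(y)=\max_{x\in\bar X}\,[s(x,y)-u(x)]
\end{equation}
\cite{Villani09}, and we call $v$ the \emph{potential}. We consider surpluses
\begin{equation}\label{quadratic}
s(x,y)=x\cdot\Phi(y),\qquad \Phi:\bar Y\longrightarrow\R^m\ \text{a smooth embedding}.
\end{equation}
These are twisted and non-degenerate, and are equivalent to the quadratic cost $\frac12|x-\Phi(y)|^2$. When $m=n$ and $X$ is convex, Caffarelli's theorem applies to all of them.

When $m>n$, Pass \cite{Pass12} showed that $F$ is discontinuous for some smooth densities unless the problem reduces to one of equal dimensions. One may hope for more from $v$, which lives on the smaller space and whose equation averages over the fibres of $F$. That equation was found by McCann and Pass \cite{MP20}:
\begin{equation}\label{MP}
g(y)=\int_{\p_{\tilde s}v(y)}\frac{\det[D^2v(y)-D^2_{yy}s(x,y)]}{\sqrt{\det [D^2_{xy}s\,(D^2_{xy}s)^T]}}\,f(x)\,d\mathcal H^{m-n}(x).
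\end{equation}
Here $\p_{\tilde s}v(y)$ is the set of $x$ for which $y$ attains the first maximum in \eqref{conjugate}, so the equation is nonlocal. They identified cases in which it becomes local and elliptic, and showed that $C^{2,\alpha}$ solutions then inherit higher regularity from the operator. For $n=1$, regularity of $v$ was obtained in \cite{CMP17} \cite{MP20} under hypotheses which make the equation local. Otherwise McCann and Pass left the second order smoothness of $v$ open, and asked for a theory parallel to those of Caffarelli and of Ma, Trudinger and Wang.

Our first result shows that the hypotheses of Caffarelli's theorem do not suffice. For all $n\ge3$ and $m\ge n+6$ there are convex domains, a surplus \eqref{quadratic}, and densities which are smooth and positive up to the boundary, for which $v$ is $C^{1,1}$ but fails to be twice differentiable at an interior point; see Theorem \ref{T:main} of \S\ref{S:results}. A regularity theory covering the quadratic cost in these dimensions must therefore restrict the shape of the densities or of the embedding.

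Our second result describes how varied the singularities are. For $n=3$ the blow-up of $v$ at the singular point is homogeneous of degree two, and is an entire solution of \eqref{MP} with constant right hand side. Such solutions, for varying smooth $f$, are dense among \emph{all} even functions homogeneous of degree two; see Theorem \ref{T:entire}. Local equations behave quite differently. By Han, Nadirashvili and Yuan \cite{HNY03}, a smooth solution of a uniformly elliptic equation $\mathcal F(D^2v)=0$ on $\R^3\setminus\{0\}$ which is homogeneous of degree two must be quadratic. Non-quadratic ones were found by Nadirashvili and Vl\u adu\c t \cite{NV07} in dimension twelve, and with Tkachev \cite{NTV12} in dimension five, using special algebraic structures.

From \cite{NV07} we borrow the plan of choosing the solution first and fitting the equation to it. The only thing at our disposal, however, is a positive density. The source points will carry a \emph{type}, which is a quadratic form. If a type nearly touches a homogeneous function from below along three independent lines, its mass is sent close to those lines, and the shares they receive can be controlled. In \S\ref{S:tripods} we show that for a generic function every line belongs to such a triple. In \S\ref{S:range} we deduce that the right hand side of \eqref{MP} can be prescribed up to a small error. The error is not smooth once $f$ is required to be positive on a convex set. We remove it in \S\ref{S:entire}, correcting its high frequencies by means of $v$ and its low frequencies by means of $f$. A similar device in \S\ref{S:compact} produces smooth data on bounded domains. Both steps rest on the linearization of \eqref{MP} given in \S\ref{S:linear}.

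We do not settle the case of two-dimensional targets, nor that of codimension less than six. Our examples exploit nonlocality, and leave open whether the nested solutions of \cite{MP20} are always smooth.

\section{A nonlocal equation with singular solutions}\label{S:results}

\begin{theorem}[Smooth data with a singular potential]\label{T:main}
Fix $n\ge3$ and $m\ge n+6$. There exist bounded convex open sets $X\subset\R^m$ and $Y\subset\R^n$ with $0\in Y$, a smooth embedding $\Phi:\bar Y\longrightarrow\R^m$, and strictly positive probability densities $f\in C^\infty(\bar X)$ and $g\in C^\infty(\bar Y)$ with the following properties. The potential $v$ for the surplus \eqref{quadratic} is unique up to a constant and lies in $C^{1,1}(\bar Y)$. It is $C^2$ outside $Y_0:=\{y\in Y\mid y_1=y_2=y_3=0\}$, and has no second order Taylor expansion at any point of $Y_0$.

If $n=3$, then for any even $v^\circ\in C^2(S^2)$ and $\eta>0$ the data can be chosen so that
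$$v(y)=v(0)+\bar v(y)+O(|y|^k)\quad\text{as $y\to0$, for every $k$,}$$
where $\bar v$ is homogeneous of degree two and $\|\bar v-v^\circ\|_{C^2(S^2)}<\eta$.
\end{theorem}

The essential case is $(m,n)=(9,3)$. Let $\Sym$ be the Euclidean space of symmetric $3\times3$ matrices. Write $S[z]=z\cdot Sz$, $A:B=\tr AB$ and $\Omega=\R^3\setminus\{0\}$. Near the singular point the surplus will be
$$s(x,y)=p\cdot y+\tfrac12S[y],\qquad x=(p,S)\in\R^3\times\Sym,$$
and $f(p,S)=\mu(S)$ will depend only on the type $S$. A point $y$ maximizes $s(x,\cdot)-v$ over $\R^3$ precisely when $p=Dv(y)-Sy$ and $S$ lies in the \emph{cell}
$$\cC_v(y):=\{S\mid v(z)\ge v(y)+Dv(y)\cdot(z-y)+\tfrac12S[z-y]\ \text{ for all }z\in\R^3\}.$$
Equation \eqref{MP} then reads $G_\mu[v]=g$, where
$$G_\mu[v](y):=\int_{\cC_v(y)}\det(D^2v(y)-S)\,\mu(S)\,dS.$$
We also set
$$A_\mu[v](y):=\int_{\cC_v(y)}\cof(D^2v(y)-S)\,\mu(S)\,dS.$$
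Both are linear in $\mu$, which will always be bounded and compactly supported. On the cell $D^2v(y)-S\ge0$. So, as in the ellipticity estimate of \cite{MP20}, if $\mu\ge0$ and both $|D^2v|$ and $|S|$ on $\spt\mu$ are at most $M$, then
\begin{equation}\label{elliptic}
A_\mu[v]\ge\frac{G_\mu[v]}{2M}\,I.
\end{equation}

\begin{theorem}[Homogeneous solutions are dense]\label{T:entire}
Fix an even $v^\circ\in C^2(S^2)$ and $\eta>0$. There exist a compact convex set $\Sigma\subset\Sym$ with non-empty interior, a density $\mu$ which is smooth and strictly positive on $\Sigma$ and zero elsewhere, and an even, non-quadratic function $\bar v\in C^{2,1/2}_{loc}(\Omega)$, homogeneous of degree two, such that $\|\bar v-v^\circ\|_{C^2(S^2)}<\eta$,
$$G_\mu[\bar v]=1\ \text{ on }\Omega,\qquad\text{and}\qquad \bar v(z)>\tfrac12S[z]\ \text{ for all }(z,S)\in\Omega\times\Sigma.$$
\end{theorem}

These theorems are proved in \S\ref{S:compact} and \S\ref{S:entire} respectively.

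\section{Linearization of the nonlocal operator}\label{S:linear}

The operators $G_\mu$ and $A_\mu$ commute with translations and with the dilations $v\mapsto r^{-2}v(r\,\cdot)$. We use norms adapted to the latter. Write $C^{k+1/2}=C^{k,1/2}$. Let $|w|_{\gamma,r}$ be the $C^\gamma$ norm of $r^{-2}w(r\,\cdot)$ on the shell $\{\frac12\le|y|\le2\}$, and let $\|w\|_\gamma=\sup_{r>0}|w|_{\gamma,r}$. A function with $\|w\|_2<\infty$ extends to an element of $C^{1,1}(\R^3)$ with $w(0)=0$ and $Dw(0)=0$. By interpolation,
\begin{equation}\label{interp}
\|w\|_2^2\le C\|w\|_{3/2}\|w\|_{5/2}.
\end{equation}
For coefficients and right hand sides $e$, we let $[e]$ be the supremum over $r$ of the $C^{1/2}$ seminorm of $e(r\,\cdot)$ on the same shell.

The first lemma shows that the motion of the cell is a lower order effect. The reason is that the determinant is small on those parts of the cell boundary which come from points $z$ close to $y$.

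\begin{lemma}[Pointwise linearization]\label{L:pointwise}
Fix $y\in\R^3$, a set $Z\supset\bar B_1(y)$, and functions $v_1,v_2$ having Hessians $Q_1,Q_2$ at $y$. For $z\in Z\setminus\{y\}$ put $\xi=(z-y)/|z-y|$, $\rho=\min\{1,|z-y|\}$ and
$$T_i(z)=2\,\frac{v_i(z)-v_i(y)-Dv_i(y)\cdot(z-y)}{|z-y|^2}.$$
Suppose that
$$|Q_i|\le M,\qquad|T_i(z)-Q_i[\xi]|\le M\rho^{1/2},\qquad|T_1(z)-T_2(z)|\le N\rho^{-1/2}.$$
Suppose also that each $S\in\spt\mu$ has $|S|\le M$, and belongs to $\cC_{v_i}(y)$ as soon as $S[\xi]\le T_i(z)$ for all $z\in Z\setminus\{y\}$. Then, at the point $y$ and with $C=C(M)$,
\begin{align*}
\big|G_\mu[v_2]-G_\mu[v_1]-A_\mu[v_1]:(Q_2-Q_1)\big|&\le C\|\mu\|_\infty N,\\
\big|A_\mu[v_2]-A_\mu[v_1]\big|&\le C\|\mu\|_\infty N^{1/2}.
\end{align*}
\end{lemma}

\begin{proof}
We may assume $0<N<1$. Taking $|z-y|=N$ gives $|Q_2-Q_1|\le CN^{1/2}$. Treating $\rho\le N$ and $\rho\ge N$ separately then gives $|T_1-T_2|\le CN^{1/2}$.

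Write $S=S_0+tI$ with $\tr S_0=0$ and $|S_0|\le CM$. On $\spt\mu$, the cell of $v_i$ is described by
$$t\le\tau_i:=\inf_{z}\,(T_i(z)-S_0[\xi]),\qquad\text{and}\qquad\tau_i\le\lambda_{\min}(Q_i-S_0).$$
Now $\Delta:=|\tau_1-\tau_2|\le CN^{1/2}$, which proves the second estimate.

Over the cell of $v_1$, the integral of $[\det(Q_2-S)-\det(Q_1-S)]\mu$ equals $A_\mu[v_1]:(Q_2-Q_1)+O(\|\mu\|_\infty N)$. To account for the difference between the cells, it suffices to show
\begin{equation}\label{sliver}
\Delta\,|\det(Q_2-S_0-tI)|\le CN\qquad\text{for $t$ between $\tau_1$ and $\tau_2$}.
\end{equation}
Say $\tau_i<\tau_j$, and choose $z$ with $T_i(z)-S_0[\xi]\le\tau_i+\Delta/2$. Then $\Delta/2\le T_j(z)-T_i(z)\le N\rho^{-1/2}$. For $\tau_i\le t\le\tau_j$ we have
$$\lambda_{\min}(Q_j-S_0-tI)\ge0,\qquad\lambda_{\min}(Q_i-S_0-tI)\le M\rho^{1/2}+\Delta/2.$$
Hence the least eigenvalue of $Q_2-S_0-tI$ is $O(\rho^{1/2}+N^{1/2})$. The other two are bounded, and \eqref{sliver} follows.
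\end{proof}

\begin{proposition}[Estimates for the remainder]\label{P:remainder}
Suppose $\|v\|_{5/2}$, $\|v+w\|_{5/2}$ and $|S|$ on $\spt\mu$ are at most $M$. Write $G=G_\mu$, $A=A_\mu$, $\delta_he=e(\cdot+h)-e$ and
$$\cR[w]:=G[v+w]-G[v]-A[v]:D^2w.$$
The following hold with $C=C(M)\|\mu\|_\infty$.
\begin{enumerate}
\item[(i)] $|\delta_hG[v]-A[v]:\delta_hD^2v|\le C|h|/|y|$ at $y$ whenever $|h|\le|y|/4$. Moreover $[G[v]]+[A[v]]\le C$.
\item[(ii)] $\|\cR[w]\|_\infty\le C\|w\|_{3/2}$ and $[\cR[w]]\le C\|w\|_{3/2}^{1/2}$.
\item[(iii)] If $v$ and $v+w$ are both at least $\frac12S[z]+c|z|^2$ for all $S\in\spt\mu$, where $c>0$, then $|\cR[w](y)|\le C\sup_{r\le L|y|}|w|_{3/2,r}$ for some $L=L(M,c)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By scaling, take $|y|=1$. After enlarging $M$, the bound $|T(z)-Q[\xi]|\le M\rho^{1/2}$ holds for $v$, $v+w$ and $v(\cdot+h)$. It follows from H\"older continuity of the Hessian when $|z-y|\le\frac14$, and from its boundedness otherwise.

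For (i), apply Lemma \ref{L:pointwise} to $v$ and $v(\cdot+h)$ with $Z=\R^3$. Since $\delta_hDv$ is $O(|h|)$ in $L^\infty(\R^3)$ and in $C^{1/2}(B_{1/4}(y))$, we may take $N=O(|h|)$.

For $v$ and $v+w$ we may take $N=O(\sigma)$, where $\sigma=\|w\|_{3/2}$. This gives the first half of (ii), and also $|A[v+w]-A[v]|\le C\sigma^{1/2}$. Applying (i) to both functions, we find
$$\big|\delta_h\cR[w]-(A[v+w]-A[v]):\delta_hD^2(v+w)+\delta_hA[v]:D^2w(\cdot+h)\big|\le C|h|.$$
With \eqref{interp} this yields $|\delta_h\cR[w]|\le C(\sigma^{1/2}|h|^{1/2}+|h|)$. Use this bound when $|h|\le\sigma$, and $|\cR[w]|\le C\sigma$ otherwise, to complete (ii).

Finally, $S\in\cC_v(y)$ means that $W=v-\frac12S[\cdot]$ lies above its tangent plane at $y$. If $W\ge c|z|^2$, this is automatic for $|z|\ge L$. So under the hypothesis of (iii) we may take $Z=B_L$.
\end{proof}

We shall invert the principal part after adding a large zeroth order term. Let
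$$\ell(y)\equiv1\quad\text{or}\quad\ell(y)=1+\frac1{|y|},\qquad\lambda=\Lambda\ell,\qquad\cL w:=A:D^2w-\frac{\lambda^2}{|y|^2}\,w,$$
where $\Lambda$ is a constant. We write $\ell(r)$ for the value of $\ell$ on $|y|=r$.

\begin{lemma}[The linear equation]\label{L:linear}
There is a universal $N_0\ge2$ with the following property. Suppose $H\ge2$, $H^{-1}I\le A\le HI$ on $\Omega$, $[A]\le H$ and $\Lambda\ge H^{N_0}$. If $|e|\le\sigma/\ell$ and $[e]\le\sigma'$, then $\cL w=e$ has a unique solution with $\|w\|_2<\infty$. It satisfies
\begin{equation}\label{linear estimates}
\begin{gathered}
|w|\le\frac{2\sigma|y|^2}{\lambda^2\ell},\qquad|w|_{3/2,r}\le\frac{H^{N_0}\sigma}{\Lambda^{1/2}\ell(r)^{3/2}},\\
\|w\|_{5/2}\le H^{N_0}(\sigma'+\Lambda^{1/2}\sigma).
\end{gathered}
\end{equation}
If $\ell=1+1/|y|$ and $e=O(|y|^k)$ as $y\to0$ for some $k\ge1$, then $|w|_{3/2,r}=O(r^{k+1/2})$ as $r\to0$.
\end{lemma}

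\begin{proof}
The function $b=|y|^2\ell^{-3}$ and all powers $b$ of $|y|$ obey $|D^2b|\le C_b\,b/|y|^2$. Hence $\cL b\le-\frac12\lambda^2|y|^{-2}b$ wherever $\lambda^2\ge CC_bH$. Solve the Dirichlet problem with zero boundary values on shells exhausting $\Omega$. The barrier $2\sigma\Lambda^{-2}|y|^2\ell^{-3}$ and interior estimates give, in the limit, a solution obeying the first bound. Comparison with small multiples of $|y|+|y|^3$ gives uniqueness.

Fix $y_0$ with $|y_0|\in[r/2,2r]$ and put $\lambda_0=\lambda(y_0)$. Let $E$ be the supremum of $|e|+\lambda^2|y|^{-2}|w|$ over $r/4\le|y|\le4r$. The function $\tilde w(z)=\lambda_0^2|y_0|^{-2}w(y_0+|y_0|z/\lambda_0)$ is $O(E)$ on $B_1$, and solves $\tilde A:D^2\tilde w-\tilde c\tilde w=\tilde e$ there. Here $\tilde c$ is bounded in $C^1$, while $\tilde A$ and $\tilde e$ have $C^{1/2}$ seminorms $O(H\lambda_0^{-1/2})$ and $O(\sigma'\lambda_0^{-1/2})$. For large $N_0$, a linear change of variables, which together with its inverse has norm at most $H^{1/2}$, brings $\tilde A$ within $\frac12$ of the identity in $C^{1/2}$. The interior $W^{2,p}$ and Schauder estimates \cite[Theorems 9.11 and 6.2]{GT} therefore give
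$$\|\tilde w\|_{C^{3/2}(B_{1/2})}\le H^CE,\qquad\|\tilde w\|_{C^{5/2}(B_{1/2})}\le H^C(E+\sigma'\lambda_0^{-1/2}),$$
with $C$ independent of $N_0$. Scaling back, and increasing $C$,
$$|w|_{3/2,r}\le H^C\lambda(r)^{-1/2}E,\qquad|w|_{5/2,r}\le H^C(\lambda(r)^{1/2}E+\sigma').$$
Since $E\le C\sigma/\ell(r)$, this proves \eqref{linear estimates}. In the last assertion $\lambda\ge1/|y|$, so a large multiple of $|y|^{k+4}$ is a barrier in a small punctured ball. Thus $E=O(r^k)$, and the assertion follows.
\end{proof}

The zeroth order term will be paid for by changing the data, so we need a smooth substitute for it. Fix a smooth radial probability density $j$ supported in $B_1$, and set
$$\psi_w(y):=\frac{\lambda^2}{|y|^2}\int w(y+\lambda^{-2}|y|z)\,j(z)\,dz,\qquad\mathcal E_w:=\psi_w-\frac{\lambda^2}{|y|^2}\,w,$$
where $\lambda=\lambda(y)$. Then $\psi_w\in C^\infty(\Omega)$ and
\begin{equation}\label{substitute}
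A:D^2w-\psi_w=\cL w-\mathcal E_w.
\end{equation}
Moreover $\mathcal E_w(y)=|y|^{-1}\int\!\int_0^1Dw(y+t\lambda^{-2}|y|z)\cdot z\,j(z)\,dt\,dz$. For $w$ as in Lemma \ref{L:linear}, it follows that
\begin{equation}\label{mollifier}
|\psi_w|\le3\sigma,\qquad|\mathcal E_w(y)|\le C|w|_{3/2,|y|},\qquad[\mathcal E_w]\le C\|w\|_{3/2}.
\end{equation}

\section{Concerning types which touch along three lines}\label{S:tripods}

Let $v_0\in C^\infty(\Omega)$ be even and homogeneous of degree two, and write $W_S=v_0-\frac12S[\cdot]$. Call $S$ a \emph{tripod} if $W_S\ge0$, the zero set of $W_S$ consists of three linearly independent lines, and $D^2W_S$ has rank two along each of them. These lines are its \emph{legs}. Call $v_0$ \emph{admissible} if every line through the origin is a leg of some tripod. A quadratic form has no tripods, so is not admissible.

\begin{proposition}[Generic functions are admissible]\label{P:generic}
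Fix $d\ge14$. For almost every homogeneous polynomial $P$ of degree $2d$ on $\R^3$, the function $v_0=P/|z|^{2d-2}$ is admissible. In particular, admissible functions are dense among the even functions in $C^2(S^2)$.
\end{proposition}

\begin{proof}
For $y\in S^2$ put $Q=D^2v_0(y)$ and $V=W_Q$. By Euler's identity, $V$ vanishes to third order at $y$. For unit $\xi\perp y$, evenness and homogeneity give
\begin{equation}\label{tail}
V(ty+\xi)=\frac{\gamma(\xi)}t+O(t^{-2})\qquad\text{as }t\to\pm\infty,
\end{equation}
where $\gamma$ is the restriction of the cubic form $\frac16D^3v_0(y)$ to $y^\perp$.

\emph{Step 1: generic conditions.} For almost every $P$, the following hold for all $y\in S^2$ and $S\in\Sym$.
\begin{enumerate}
\item[(a)] $\gamma$ does not vanish identically.
\item[(b)] $DW_S$ vanishes on at most six lines through the origin.
\item[(c)] At most two directions $\pm\xi$ admit $t\ne t'$ with $\p_tV(ty+\xi)=0$ and $DV(ty+\xi)=DV(t'y+\xi)$.
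\item[(d)] At most two directions $\pm\xi$ admit $t$ with $\p_t^iV(ty+\xi)=0$ for $i=1,2,3$.
\end{enumerate}
Indeed, the $3$-jets of $P$ at any seven distinct points of the projective plane can be prescribed freely. To adjust one of them, multiply an arbitrary form of degree $2d-24$ by the fourth powers of six linear forms, vanishing at the other six points respectively but not at the given one. Failure of (a), (b), (c) or (d) therefore imposes $4$, $21$, $12$ or $9$ independent affine conditions on $P$, respectively. These depend smoothly on $2$, $14+6$, $2+9$ or $2+6$ parameters. In each case the conditions outnumber the parameters, so the exceptional $P$ form a null set.

\emph{Step 2: reduction to a circle.} Fix such a $P$ and any $y$. Define
$$\omega(\xi)=\inf_tV(ty+\xi)\le0.$$
By \eqref{tail}, the infimum is negative and attained whenever $\gamma(\xi)\ne0$. The function $\omega$ is even, so we regard it as a function of the doubled angle $\varphi=2\arg\xi$. It is semiconcave, being an infimum of functions bounded in $C^2$. It is also semialgebraic, hence real analytic outside a finite set \cite{BCR}.

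A quadratic form $q$ on $y^\perp$ corresponds to an affine function of $(\cos\varphi,\sin\varphi)$. If $S=Q+2q$, then $W_S(ty+\xi)=V(ty+\xi)-q(\xi)$. Thus $W_S\ge0$ if and only if $q\le\omega$.

Suppose $q\le\omega$ near a direction $\xi$ with $\gamma(\xi)\ne0$, and equality holds at $\xi$. Then $DW_S$ vanishes at the corresponding minimizer. By (a) and (b), $\omega$ therefore agrees with no form $q$ on an arc, and each $q\le\omega$ touches $\omega$ at only finitely many points. In particular $\omega'''+\omega'$ vanishes identically on no arc.

Let $Z$ be the countable set comprising the zeros of $\gamma$, the points where $\omega$ is not analytic, the zeros of $\omega'''+\omega'$, and the directions in (c) and (d). If $q\le\omega$ touches at $\varphi\notin Z$, then
\begin{equation}\label{nondeg}
(\omega-q)''(\varphi)>0.
\end{equation}
For otherwise the first three derivatives of $\omega-q$ would vanish at $\varphi$, whereas $q'''+q'=0$.

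\emph{Step 3: choice of $q$.} For each $\varphi\notin Z$ some $q\le\omega$ touches at $\varphi$. Add to it the largest multiple of $1-\cos(\cdot-\varphi)$ which preserves the inequality. By \eqref{nondeg}, the resulting form touches at a second point. As touching sets are finite, uncountably many forms $q\le\omega$ touch at two or more points.

At most one of these forms touches at any given point $\varphi_0$. Indeed, by semiconcavity two such forms have the same derivative at $\varphi_0$. They then differ by a multiple of $1-\cos(\cdot-\varphi_0)$, and the smaller cannot touch elsewhere. So only countably many of them touch on $Z$. Also, only countably many touch at three or more points, because the convex hulls in the disc of the touching sets of distinct forms have disjoint interiors. Hence some $q\le\omega$ touches at exactly two directions $\xi_2,\xi_3$, and neither lies in $Z$.

We claim $S=Q+2q$ is a tripod. At each minimizer $ty+\xi_i$ we have $DV=Dq(\xi_i)$, so the minimizer $t_i$ is unique by (c). By (d), $\p_t^2V>0$ there. Together with \eqref{nondeg}, this shows that $D^2W_S$ has rank two at $t_iy+\xi_i$. Finally, $q\le\omega\le0$, and a zero of $q$ would be a touching point with $\omega=0$. Since $\omega(\xi_i)<0$, the form $q$ is negative definite, and $D^2W_S(y)=-2q$ has rank two. The zeros of $W_S$ are the independent lines through $y$, $t_2y+\xi_2$ and $t_3y+\xi_3$.

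The last assertion holds because even polynomials are dense among even functions in $C^2(S^2)$.
\end{proof}

The study of maximal minorants in Step 3 is familiar from proofs of four-vertex theorems; compare \cite{TU04}.

\section{On the range of the operator $\mu\mapsto G_\mu[v_0]$}\label{S:range}

We now fix an admissible $v_0$, and identify even functions on $S^2$ with their extensions homogeneous of degree zero. The result of this section is that $G_\mu[v_0]$ can be prescribed approximately.

\begin{proposition}[An approximate right inverse]\label{P:inverse}
There are $M,c>0$ and, for each small $\epsilon>0$, an affine map $\phi\mapsto\mu_\epsilon[\phi]$ from smooth even functions on $S^2$ to $C_c^\infty(\Sym)$, such that:
\begin{enumerate}
\item[(a)] $|\mu_\epsilon[\phi]|\le C\epsilon^{-6}(1+\|\phi\|_\infty)$, and $\mu_\epsilon[\phi]$ is supported in the convex set
$$\Sigma_\epsilon:=\{S\mid|S|\le M\ \text{ and }\ W_S(z)\ge c\epsilon|z|^2\text{ for all }z\};$$
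\item[(b)] $\mu_\epsilon[\phi]\ge0$ whenever $|\phi-1|\le\frac12$;
\item[(c)] $\|G_{\mu_\epsilon[\phi]}[v_0]-\phi\|_{C^k(S^2)}\le C_k\epsilon\,(1+\|\phi\|_{C^{k+1}(S^2)})$ for every $k\ge0$.
\end{enumerate}
\end{proposition}

Two lemmas precede the proof. The first uses homogeneity to parametrize the cells. For $y\in S^2$ let
$$\mathcal F_y:=\{S'\mid W_{S'}\ge0,\ W_{S'}(y)=0\}.$$
This is a convex subset of the three-dimensional affine space $\{S'\mid S'y=Dv_0(y)\}$.

\begin{lemma}[Cells of an even homogeneous function]\label{L:cells}
Suppose $W_S>0$ on $\Omega$ for all $S\in\spt\mu$. Then for $y\in S^2$ and a universal constant $c_0>0$,
\begin{equation}\label{exact}
G_\mu[v_0](y)=c_0\int_{\mathcal F_y}\det\big(D^2W_{S'}(y)|_{y^\perp}\big)\int_{\pi\cdot y>0}(\pi\cdot y)^5\,\mu(S'-\pi\otimes\pi)\,d\pi\,dS',
\end{equation}
where $\pi$ ranges over a half-space of $\R^3$.
\end{lemma}

\begin{proof}
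Let $W=W_S>0$ and $p=DW(y)$, so that $p\cdot y=2W(y)>0$. Then $S\in\cC_{v_0}(y)$ if and only if $W(z)\ge p\cdot z-W(y)$ for all $z$. Replacing $z$ by $tz$ and optimizing over $t\in\R$, this becomes $W(z)\ge\frac12(\pi\cdot z)^2$, where $\pi=p/\sqrt{p\cdot y}$. The matrix $S'=S+\pi\otimes\pi$ satisfies $S'y=Dv_0(y)$, so the condition says $S'\in\mathcal F_y$.

The correspondence $(S',\pi)\mapsto S$ is a bijection from $\{S'y=Dv_0(y)\}\times\{\pi\cdot y>0\}$ onto $\{W_S(y)>0\}$. It is triangular with respect to the coordinates $(Sy,S|_{y^\perp})$, and $Sy=Dv_0(y)-(\pi\cdot y)\pi$. Its Jacobian is therefore a constant times $(\pi\cdot y)^3$. Since $D^2W_{S'}(y)y=0$, we also have
$$\det(D^2W_{S'}(y)+\pi\otimes\pi)=(\pi\cdot y)^2\det\big(D^2W_{S'}(y)|_{y^\perp}\big).$$
This gives \eqref{exact}.
\end{proof}

Let $S^0$ be a tripod whose legs pass through $z_1^0,z_2^0,z_3^0\in S^2$. Choose small closed caps $\cN_i\subset S^2$ around these points, and a small ball $U$ around $S^0$. For $S\in\bar U$, the function $W_S|_{S^2}$ is then positive outside the interiors of the caps $\pm\cN_i$. It has a unique critical point $z_i(S)$ in $\cN_i$, which is a non-degenerate interior minimum. The vectors $z_1,z_2,z_3$ depend smoothly on $S$ and are uniformly independent. The \emph{depths}
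$$d_i(S):=2W_S(z_i(S))\qquad\text{satisfy}\qquad Dd_i(S)=-z_i\otimes z_i,$$
and $W_S\ge0$ if and only if all three are non-negative. Write $d=(d_1,d_2,d_3)$. For $\beta\in C_c^\infty((0,\infty)^3)$ put
$$I_i(\beta):=\int t_i^{3/2}(t_1t_2t_3)^{1/2}\beta(t)\,dt_1dt_2dt_3.$$

\begin{lemma}[Types near a tripod]\label{L:asymptotics}
If $U$ is small enough, there are linear maps $\cT_1,\cT_2,\cT_3$ from $C_c^\infty(U)$ to smooth even functions on $S^2$ with the following properties.
\begin{enumerate}
\item[(i)] If $\theta\ge0$ then $\cT_i\theta\ge0$. If also $\theta(S^0)>0$, then $\cT_i\theta(z_i^0)>0$.
\item[(ii)] $\cT_i((\phi\circ z_i)\,\theta)=\phi\,\cT_i\theta$ for smooth even $\phi$.
\item[(iii)] For small $\epsilon$, the density $\mu(S)=\epsilon^{-6}\theta(S)\beta(d(S)/\epsilon)$ is supported where $W_S\ge c\epsilon|z|^2$, and
$$\Big\|G_\mu[v_0]-\sum_iI_i(\beta)\,\cT_i\theta\Big\|_{C^k(S^2)}\le C_k\epsilon\|\theta\|_{C^{k+1}}.$$
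\end{enumerate}
The constants in (iii) depend on $\beta$ and on a compact subset of $U$ containing $\spt\theta$.
\end{lemma}

\begin{proof}
On $\spt\mu$ the three depths are comparable to $\epsilon$, which gives the assertion about the support. Suppose $S=S'-\pi\otimes\pi\in\spt\mu$ with $S'\in\mathcal F_y$. From $W_{S'}(z_i(S))\ge0$ we get $(\pi\cdot z_i(S))^2\le d_i(S)$, so $|\pi|^2\le C\epsilon$. Hence $S'$ lies in a fixed compact subset of $U$, and $0\le d_i(S')\le d_i(S)\le C\epsilon$. In particular $G_\mu[v_0]$ vanishes outside the caps $\pm\cN_i$. By evenness and relabelling, it suffices to treat $y\in\cN_1$.

The hypersurface $\{d_1=0\}\subset U$ is smoothly fibred by the sets
$$\{d_1=0,\ z_1=y\}=U\cap\{S'y=Dv_0(y)\}.$$
Because $y,z_2,z_3$ form a basis, $d_2$ and $d_3$ have independent differentials along each fibre. After shrinking $U$, we can thus complete $(y,d_2,d_3)$ to coordinates $(y,d_2,d_3,t)$ on this hypersurface. In them $\mathcal F_y\cap U$ is given by $d_2,d_3\ge0$, and
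$$c_0\det\big(D^2W_{S'}(y)|_{y^\perp}\big)\,dS'=J(S')\,dd_2\,dd_3\,dt$$
with $J$ smooth and positive.

Substitute $\pi=\epsilon^{1/2}a$ and $d_i(S')=\epsilon b_i$ in \eqref{exact}, where $b_1=0$. The powers of $\epsilon$ cancel, leaving
$$G_\mu[v_0](y)=\int\!\!\int_{b_2,b_3\ge0}\int_{a\cdot y>0}(a\cdot y)^5J(S')\,\theta(S'-\epsilon a\otimes a)\,\beta(\hat d)\,da\,db_2\,db_3\,dt.$$
Here $S'=S'(y,\epsilon b_2,\epsilon b_3,t)$ and
$$\hat d_i=\frac{d_i(S'-\epsilon a\otimes a)}\epsilon=b_i+\int_0^1\big(a\cdot z_i(S'-\tau\epsilon a\otimes a)\big)^2d\tau.$$
The variables $(a,b,t)$ range over a bounded set. The integrand vanishes near $a\cdot y=0$, since $\hat d_1$ is bounded below on $\spt\beta$. All the ingredients are smooth in $(y,\epsilon)$ up to $\epsilon=0$. So the integral differs from its value at $\epsilon=0$ by $O(\epsilon\|\theta\|_{C^{k+1}})$ in $C^k$.

At $\epsilon=0$, use $a_i=a\cdot z_i$ as variables, so that $\hat d=(a_1^2,b_2+a_2^2,b_3+a_3^2)$. For given $\hat d$ we have $|a_i|\le\hat d_i^{1/2}$ for $i=2,3$. The integral over $(a,b)$ therefore equals
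$$\frac1{|\det(z_1,z_2,z_3)|}\int\frac{\hat d_1^{\,2}}2\cdot4(\hat d_2\hat d_3)^{1/2}\beta(\hat d)\,d\hat d=\frac{2I_1(\beta)}{|\det(z_1,z_2,z_3)|}.$$
This proves (iii) with
$$\cT_1\theta(\pm y):=\int\frac{2J\theta}{|\det(z_1,z_2,z_3)|}\big(S'(y,0,0,t)\big)\,dt,$$
extended by zero outside $\pm\cN_1$. Properties (i) and (ii) can be read off from this formula.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:inverse}]
By admissibility, each point of $S^2$ is $z_1^0$ for some tripod. By compactness there are finitely many tripods, indexed by $\nu$, and functions $0\le\theta^\nu\in C_c^\infty(U^\nu)$, such that
$$a:=\sum_\nu\cT_1^\nu\theta^\nu>0\quad\text{on }S^2.$$
The other legs contribute $b:=\sum_\nu(\cT_2^\nu+\cT_3^\nu)\theta^\nu\ge0$. Fix $\kappa>0$ with $\kappa b\le\frac14$. When $|\phi-1|\le\frac12$, the vector $((\phi-\kappa b)/a,\kappa,\kappa)$ stays in a fixed compact set $\Gamma\subset(0,\infty)^3$.

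Choose $0\le\tilde\beta_i\in C_c^\infty((0,\infty)^3)$ with $I_i(\tilde\beta_i)=1$, supported where $t_i$ is much larger than the other two coordinates. The matrix $B=(I_k(\tilde\beta_i))$ is then as close to the identity as we please, so we can arrange $B^{-1}\Gamma\subset(0,\infty)^3$. The combinations $\beta_i=\sum_k(B^{-1})_{ki}\tilde\beta_k$ satisfy $I_k(\beta_i)=\delta_{ki}$, and $\sum_ic_i\beta_i\ge0$ for all $(c_1,c_2,c_3)\in\Gamma$. Set
$$\mu_\epsilon[\phi]:=\epsilon^{-6}\sum_\nu\theta^\nu\Big[\frac{\phi-\kappa b}a(z_1^\nu)\;\beta_1(d^\nu/\epsilon)+\kappa\,(\beta_2+\beta_3)(d^\nu/\epsilon)\Big].$$
Then (a) and (b) hold. By Lemma \ref{L:asymptotics}, the leading term of $G_{\mu_\epsilon[\phi]}[v_0]$ is $(\phi-\kappa b)+\kappa b=\phi$, with the error claimed in (c).
\end{proof}

\section{Exact homogeneous solutions}\label{S:entire}

The estimates of \S\ref{S:linear} lose a power of $\epsilon$ when applied to $\mu_\epsilon$. We overcome this by first making the error smaller than any given power of $\epsilon$. The remaining low frequencies are then corrected using types at a much finer scale $\delta$.

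\medskip
\begin{proof}[Proof of Theorem \ref{T:entire}]
By Proposition \ref{P:generic}, fix an admissible $v_0$ within $\eta/2$ of $v^\circ$. Let $\epsilon$ be small, and put
$$H=\epsilon^{-7},\qquad\Lambda=H^{2N_0+4},\qquad\delta=\Lambda^{-3},\qquad\sigma=\delta^{13}.$$
These are fixed powers of $\epsilon$. The constants $C$ below do not depend on $\epsilon$.

\emph{Step 1: an accurate approximation.} Let $\phi_0=1$, $r_i=G_{\mu_\epsilon[\phi_i]}[v_0]-1$ and $\phi_{i+1}=\phi_i-r_i$. Let $B$ be the linear part of the affine map $\phi\mapsto G_{\mu_\epsilon[\phi]}[v_0]-\phi$. Proposition \ref{P:inverse}(c) gives $\|B\phi\|_{C^k}\le C_k\epsilon\|\phi\|_{C^{k+1}}$. Since $r_{i+1}=-Br_i$, we get $\|r_i\|_{C^k}\le C_{i,k}\epsilon^{i+1}$. After a number of steps independent of $\epsilon$, we reach $\mu_*=\mu_\epsilon[\phi_i]$ with
$$0\le\mu_*\le C\epsilon^{-6},\qquad\|G_{\mu_*}[v_0]-1\|_{C^1(S^2)}\le C\sigma^2.$$
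By \eqref{elliptic} and Proposition \ref{P:remainder}(i), the matrix $A=A_{\mu_*}[v_0]$ satisfies the hypotheses of Lemma \ref{L:linear}. We use that lemma with $\ell\equiv1$.

\emph{Step 2: the unknowns.} Let $\cK$ be the set of even functions $e$, homogeneous of degree zero, with $|e|\le\sigma$ and $[e]\le\sigma^{1/4}$. It is convex, and compact in the uniform norm. For $e\in\cK$ let $w$ solve $\cL w=e$. By uniqueness, $w$ is even and homogeneous of degree two. By \eqref{linear estimates} and \eqref{interp},
\begin{equation}\label{w small}
\|w\|_{3/2}\le H^{-2}\sigma,\qquad\|w\|_{5/2}\le1,\qquad\|w\|_2\le C\sigma^{1/2}.
\end{equation}
The function $\psi_w$ is smooth, even and homogeneous of degree zero. It obeys $|\psi_w|\le3\sigma$ and $\|\psi_w\|_{C^k(S^2)}\le C\Lambda^2\|w\|_k$ for $k=1,2$. Put $\Sigma=\Sigma_\delta\supset\Sigma_\epsilon$ and
$$\nu_w:=6\sigma\,\mu_\delta\Big[1-\frac{\psi_w}{6\sigma}\Big],\qquad\mu_w:=\mu_*+\nu_w+\sigma^21_\Sigma.$$
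Then $0\le\nu_w\le C\sigma\delta^{-6}$. So $\mu_w$ is smooth and strictly positive on $\Sigma$, and vanishes elsewhere. Using \eqref{substitute} we can write
\begin{equation}\label{error sum}
G_{\mu_w}[v_0+w]-1-6\sigma=\cL w+E_1+\dots+E_6.
\end{equation}
The terms $E_i$ and their bounds, up to constant factors, are as follows. Here $\cR$ is formed from $\mu_*$ and $v_0$.
$$\begin{array}{l|l|l}
&\|E_i\|_\infty&[E_i]\\ \hline
E_1=G_{\mu_*}[v_0]-1&\sigma^2&\sigma^2\\
E_2=\cR[w]&H^{-1}\sigma&H\sigma^{1/2}\\
E_3=-\mathcal E_w&H^{-2}\sigma&\sigma\\
E_4=G_{\nu_w}[v_0]-6\sigma+\psi_w&\delta\Lambda^2\sigma&\delta\Lambda^2\sigma^{1/2}\\
E_5=G_{\nu_w}[v_0+w]-G_{\nu_w}[v_0]&\delta^{-6}\sigma^{3/2}&\delta^{-6}\sigma\\
E_6=\sigma^2G_{1_\Sigma}[v_0+w]&\sigma^2&\sigma^2
\end{array}$$
The first row is Step 1. The third is \eqref{mollifier}, and the fourth is Proposition \ref{P:inverse}(c) with $k=0,1$. The others follow from Proposition \ref{P:remainder}(i)--(ii) and \eqref{w small}.

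\emph{Step 3: the fixed point.} As $\epsilon\to0$, each entry in the middle column is $o(\sigma)$, and each entry in the last column is $o(\sigma^{1/4})$. So for small $\epsilon$ the map $e\mapsto-\sum E_i$ sends $\cK$ into itself.

This map is continuous. Indeed, uniform convergence of $e$ implies convergence of $w$ in $\|\cdot\|_{3/2}$ and $\|\cdot\|_2$, and uniform convergence of $\mu_w$. By Proposition \ref{P:remainder}(ii), the left side of \eqref{error sum} then converges uniformly.

Schauder's theorem gives a fixed point, at which \eqref{error sum} vanishes. Take $\bar v=v_0+w$ and $\mu=\mu_w/(1+6\sigma)$. For $S\in\Sigma$ we have $\bar v(z)-\frac12S[z]\ge(c\delta-\sigma)|z|^2>0$ on $\Omega$. Finally $\|w\|_2\to0$ as $\epsilon\to0$, and $v_0$ is not quadratic. So for small $\epsilon$, $\bar v$ is not quadratic and lies within $\eta$ of $v^\circ$.
\end{proof}

\section{Optimal transport from homogeneous solutions}\label{S:compact}

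It remains to produce bounded domains and finite masses. Modifying $\bar v$ away from the origin changes $G_\mu[\bar v]$ by a function which need not be smooth. Correcting this at one scale disturbs the next smaller scale, through the nonlocality of the operator. Letting $\lambda$ grow near the origin makes these disturbances decay faster than any power of $|y|$.

\medskip
\begin{proof}[Proof of Theorem \ref{T:main}]
First let $(m,n)=(9,3)$. Take $\Sigma$, $\mu$ and $\bar v$ from Theorem \ref{T:entire}, and write $G=G_\mu$. By compactness, $\bar v-\frac12S[\cdot]\ge c|z|^2$ for all $S\in\Sigma$ and some $c>0$.

By Proposition \ref{P:remainder}(i), the difference quotients $q=\delta_h\bar v/|h|$ satisfy $A_\mu[\bar v]:D^2q=O(1)$ locally in $\Omega$. The coefficients are H\"older continuous, and elliptic by \eqref{elliptic}. The interior $W^{2,p}$ estimates bound $q$ locally in $C^{1,3/4}$, so $\bar v\in C^{2,3/4}_{loc}(\Omega)$.

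\emph{Step 1: modification at large distances.} Fix a smooth $\zeta$ with $0\le\zeta\le1$, equal to $1$ on $B_3$ and to $0$ outside $B_4$. Fix a smooth convex radial $\Psi$ which vanishes on $B_1$ and equals $\frac12|y|^2$ plus a constant outside $B_2$. Set
$$v_*:=\zeta\bar v+K\Psi.$$
Take $K$ so large that $v_*-\bar v=K\Psi-(1-\zeta)\bar v$ is convex, hence non-negative.

We impose one more condition on $K$. Consider the functions
\begin{equation}\label{family}
W=v_*+\chi\,(w-\tfrac12S[\cdot]),
\end{equation}
where $S\in\Sigma$, $\|w\|_2\le1$, and $\chi$ is either $1$ or $\zeta(\cdot/R)$ with $R\ge1$. They satisfy $|D^2(W-K\Psi)|\le M_0$, with $M_0$ independent of $K$ and $R$. A segment starting at $|y|\ge4$ travels a distance at least $2$ before meeting $B_2$, and at most $4$ inside it. The weight in Taylor's integral remainder decreases along the segment, so at least a third of it lies outside $B_2$. Thus
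\begin{equation}\label{nested}
W(z)\ge W(y)+DW(y)\cdot(z-y)+\tfrac12(\tfrac K3-M_0)|z-y|^2\qquad\text{if }|y|\ge4.
\end{equation}
We require $K>3M_0$.

Let $g_*=G[v_*]$. Convexity of $v_*-\bar v$ gives $\cC_{v_*}(y)\supset\cC_{\bar v}(y)$ and $D^2v_*\ge D^2\bar v$, so $g_*\ge1$. By Proposition \ref{P:remainder}, parts (iii) and (i), $g_*=1$ near the origin and $g_*\in C^{3/4}_{loc}$. By \eqref{nested}, $g_*$ is constant outside $B_4$.

\emph{Step 2: the fixed point.} The matrix $A=A_\mu[v_*]$ satisfies the hypotheses of Lemma \ref{L:linear} for some $H$. We now use that lemma with $\ell=1+1/|y|$. We choose $\Lambda$ large, and then $\sigma$ small. After this, mollify $g_*$ to obtain $g_0\in C^\infty(\R^3)$ such that $g_0-g_*$ has compact support in $\Omega$ and
$$|g_0-g_*|\le\frac\sigma{2\ell},\qquad[g_0-g_*]\le\frac{\sigma^{1/4}}2.$$
We seek $w$ with
\begin{equation}\label{goal}
G[v_*+w]=g_0+\psi_w\quad\text{on }\Omega.
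\end{equation}
By \eqref{substitute} this is equivalent to
\begin{equation}\label{fixed}
\cL w=g_0-g_*-\cR[w]+\mathcal E_w,
\end{equation}
where $\cR$ is formed from $\mu$ and $v_*$.

Let $\cK=\{e\in C(\Omega)\mid|e|\le\sigma/\ell,\ [e]\le\sigma^{1/4}\}$. This set is convex, and compact for locally uniform convergence. For $e\in\cK$ let $w$ solve $\cL w=e$. If $\sigma$ is small, \eqref{linear estimates} gives $\|w\|_{5/2}\le1$ and $v_*+w-\frac12S[\cdot]\ge\frac c2|z|^2$ for $S\in\Sigma$. Also $\ell(r)\ge\ell(y)/L$ for $r\le L|y|$. So Proposition \ref{P:remainder}(ii)--(iii) and \eqref{mollifier} yield
$$|\cR[w]|+|\mathcal E_w|\le C\Lambda^{-1/2}\sigma/\ell,\qquad[\cR[w]]+[\mathcal E_w]\le C\sigma^{1/2},$$
with $C$ independent of $\Lambda$ and $\sigma$. With our order of choices, the right side of \eqref{fixed} therefore lies in $\cK$.

It depends continuously on $e$. Indeed, if $e_i\to e$ in $\cK$, then $w_i\to w$ in $C^2_{loc}(\Omega)$ by \eqref{linear estimates} and uniqueness. Moreover $|w_i|_{3/2,r}\to0$ as $r\to0$, uniformly in $i$. Proposition \ref{P:remainder}(iii) then shows $G[v_*+w_i]\to G[v_*+w]$ locally uniformly. The Schauder-Tychonoff theorem now provides a solution of \eqref{fixed}.

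\emph{Step 3: smoothness of the density.} Near the origin $e=\mathcal E_w-\cR[w]$, and we know $e=O(|y|)$. If $e=O(|y|^k)$, then Lemma \ref{L:linear} gives $|w|_{3/2,r}=O(r^{k+1/2})$. Hence $e=O(|y|^{k+1/2})$ by Proposition \ref{P:remainder}(iii) and \eqref{mollifier}. By induction,
\begin{equation}\label{flat}
w=O(|y|^k)\quad\text{as $y\to0$, for every }k.
\end{equation}
Each derivative of $\psi_w$ at a small $y$ is bounded by a power of $1/|y|$ times the supremum of $|w|$ on $B_{2|y|}$. So all derivatives of $\psi_w$ tend to zero at the origin, and $g_0+\psi_w\in C^\infty(\R^3)$. This function is at least $\frac12$ for small $\sigma$.

For $|y|>4$, \eqref{nested} shows that the cell contains $\Sigma$. There \eqref{goal} is the local equation
$$\int_\Sigma\det(D^2(v_*+w)-S)\,\mu(S)\,dS=g_0+\psi_w,$$
which is smooth and elliptic. By Schauder theory, $w$ is smooth for $|y|>4$.

\emph{Step 4: the transportation problem.} Let $\chi=\zeta(\cdot/R)$ with $R$ large, and define
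\begin{gather*}
X=B_{5KR}\times\operatorname{int}\Sigma,\qquad Y=B_{5R},\qquad f(p,S)=\mu(S),\\
\Phi(y)=\big(y,\tfrac12\chi(y)\,y\otimes y\big),\qquad v=v_*+\chi w.
\end{gather*}
Then $v(y)-s((p,S),y)=W^S(y)-p\cdot y$, where $W^S=v-\frac12\chi S[\cdot]$ is of the form \eqref{family}. Let $\Gamma_S$ be the set of points at which $W^S$ lies above its tangent plane on all of $\R^3$.

Since $W^S$ is $C^{1,1}$ and superlinear, $DW^S$ maps $\Gamma_S$ onto $\R^3$. Almost every $p$ has a unique preimage $F(p,S)\in\Gamma_S$, because the Legendre transform of $W^S$ is differentiable almost everywhere. For $|y|\ge4R$ we have $DW^S(y)=Ky$. Together with \eqref{nested}, this shows $F(p,S)\in Y$ if and only if $|p|<5KR$. By the area formula and Fubini's theorem, $F$ pushes $f$ forward to the density
$$g(y)=\int_{\{S\mid y\in\Gamma_S\}}\det D^2W^S(y)\,\mu(S)\,dS\qquad\text{on }Y.$$

For $|y|>4$, \eqref{nested} shows that every $S\in\Sigma$ contributes, with $D^2W^S(y)>0$. So $g$ is smooth and positive there, up to $\p Y$. For $|y|<5$ and large $R$, the tangent plane inequality holds automatically at points $|z|\ge3R$, with or without the cutoff $\chi$. Hence $g=G[v_*+w]=g_0+\psi_w$ on $B_5\setminus\{0\}$. Thus $g$ is smooth and strictly positive on $\bar Y$. We divide $f$ and $g$ by their common mass.

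Define $u$ by the first formula in \eqref{conjugate}. Then $u(x)+v(y)\ge s(x,y)$, with equality on the graph of $F$. So $F$ and $(u,v)$ are optimal. Since $g>0$, each $y\in\bar Y$ achieves equality for some $x\in\bar X$, which gives the second formula in \eqref{conjugate}. Any other optimal pair $(u',v')$ satisfying \eqref{conjugate} has $Du'=\Phi\circ F=Du$ almost everywhere. As $X$ is connected, $u'-u$ is constant, and hence so is $v'-v$.

By construction $v\in C^{1,1}(\bar Y)\cap C^2(\bar Y\setminus\{0\})$, and $v=\bar v+w$ on $B_1$. By \eqref{flat}, $r^{-2}v(r\,\cdot)\to\bar v$ as $r\to0$. Since $\bar v$ is not quadratic, $v$ has no second order Taylor expansion at the origin.

\emph{Step 5: other dimensions.} Let $B'\subset\R^{n-3}$ and $B''\subset\R^{m-n-6}$ be unit balls, omitting any factor of dimension zero. Replace $X$ by $X\times B'\times B''$, and $Y$ by $Y\times B'$. Extend the densities to be independent of the new variables, normalize them, and use the embedding $(y,y')\mapsto(\Phi(y),y',0)$. The argument of Step 4 shows that the optimal map is $(x,x',x'')\mapsto(F(x),x')$, and that the potential is $v(y)+\frac12|y'|^2$ up to a constant. This has all the stated properties.
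\end{proof}

\end{document}
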